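# THE COULOMB LAW AS THE GLOBAL ATTRACTOR OF VELOCITY WEAKENING FRICTION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*The passage from mesoscopic to macroscopic friction is treated rigorously for any finite spring-block network, including both models of Burridge and Knopoff. We prove that the Coulomb law is the only scale invariant law that does not increase with velocity. Every motion started from rest, chaotic or not, contracts any other such law toward it by an explicit factor. For a synchronized chain we find the exact rate of convergence under iteration. It has the universal value 0.897 per step for the three weakening laws considered by de Sousa Vieira and Herrmann.*

PACS numbers: 46.55.+d, 05.10.Cc, 05.45.-a.

---

Coulomb described dry friction by two numbers, a static threshold and a smaller dynamic coefficient. Experiments on rock later showed that the dynamic coefficient falls as the sliding velocity grows [1]. Such weakening makes steady sliding unstable, and in the spring-block chains of Burridge and Knopoff [2] it produces irregular stick slip motion [3]. The friction measured at the driving mechanism is then an average over many different local velocities, and it need not resemble the law felt by each block.

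De Sousa Vieira and Herrmann [4] asked which laws survive this averaging. They found the Coulomb law to be invariant. This was derived for one block and for motions without sticking, and observed numerically otherwise. Three weakening laws appeared invariant in their simulations only in special circumstances, and they proposed looking for a renormalization procedure with the invariant laws as fixed points. Schmittbuhl, Vilotte and Roux [5] then mapped an elastic slider onto iterations of the Burridge-Knopoff chain, and reported that its response converges to an apparent Coulomb law. The idea of iterating the mean force, and the identification of the limit, are theirs. Later work has treated size effects on friction coefficients [6,7] and hierarchical surfaces [8].

To our knowledge, neither the uniqueness of the fixed point nor the convergence to it has been proved, and the rate of convergence is unknown. These are the questions of this paper. Subsections (a) and (b) treat arbitrary networks and motions. Subsections (c) and (d) give sharp results for a synchronized chain. The last three subsections return to the weakening laws of Ref. [4].

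We use the dimensionless variables of Ref. [4]. The positions $U=(U_1,\dots,U_N)$ of blocks pulled at velocity $\nu>0$ obey

$$\ddot U=f-\varphi,\qquad f=K(\nu\tau\mathbf 1-U).\tag{1}$$

Here $f$ is the elastic force, $\varphi$ is the friction, and $K$ is any symmetric positive definite matrix. Its extreme eigenvalues are $\lambda\le\Lambda$, and $\kappa=\Lambda/\lambda$. In the train model, which is pulled by its first block, $K$ is minus the second difference with one fixed and one free end, and $\kappa\le(2N+1)^2$. In the BK model, where each block is tied to a driving bar, $K$ is the identity minus $l^2$ times the second difference with free ends, and $\kappa\le1+4l^2$.

The static threshold is 1. A *weakening law* is a continuous nonincreasing function $\Phi:[0,\infty)\to[0,1]$ that is locally Lipschitz on $(0,\infty)$. A drop at the onset of slip, $\Phi(0)<1$, is allowed. We write $\Phi_\infty$ for the limit at high velocity.

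As in Ref. [4], backward motion is forbidden. A *motion* has locally Lipschitz velocities $v_j=\dot U_j\ge0$ and satisfies Eq. (1) almost everywhere, with $\varphi_j=\Phi(v_j)$ when $v_j>0$ and $\varphi_j\le1$ when $v_j=0$.

Brackets denote an average over blocks and time. The driver applies the force $\sum_jf_j$, so the macroscopic friction is $\overline F=\langle f\rangle$. We do not assume that time averages converge. They may be taken along any sequence of times tending to infinity on which they do, so our bounds hold for upper and lower limits.

## (a) Coulomb force

The Coulomb law is $\Phi\equiv\Phi_C$. We treat it by the usual energy balance, for which we must show that the network cannot store energy indefinitely. The argument applies to every weakening law.

Put $x=v-\nu\mathbf 1$, so that $\dot x=f-\varphi$ and $\dot f=-Kx$. The energy $H=\frac12(|x|^2+f\cdot K^{-1}f)$ satisfies

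$$\dot H=\nu\sum_j\varphi_j-\sum_jv_j\Phi(v_j).\tag{2}$$

With $\rho=\sum_j(1-\varphi_j)\ge0$, we have $\dot H\le\nu(N-\rho)$ and $|\varphi|\le N+\rho$.

The linear flow with $\varphi=0$ preserves the norm $\sqrt{2H}$. In each of its nonzero solutions some $x_j$ is a nonzero trigonometric polynomial of mean zero, and is therefore negative at some positive time. By compactness of the unit sphere there are $L,c_0>0$, depending only on $K$, such that some $x_j$ falls to $-c_0\sqrt{2H}$ or below within a time $L$.

A true motion has $x_j\ge-\nu$. Variation of constants therefore gives

$$\int_\tau^{\tau+L}(N+\rho)\ge c_0\sqrt{2H(\tau)}-\nu ,$$

and hence

$$H(\tau+L)\le H(\tau)+\nu\left[2NL+\nu-c_0\sqrt{2H(\tau)}\right].$$

So $H$ decreases over a time $L$ whenever it is large. Since also $\dot H\le\nu N$, it is bounded.

The averages of $\dot f$, $\dot x$ and $\dot H$ consequently vanish. These give in turn $\langle v\rangle=\nu$, $\overline F=\langle\varphi\rangle$, and

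$$\overline F(\nu)=\frac{\langle v\,\Phi(v)\rangle}{\nu}.\tag{3}$$

Over a finite time $t$ the errors are $O(1/t)$. Taking $\Phi$ constant, we obtain:

**Result 1.** *With the Coulomb law, every motion of every network has $\overline F=\Phi_C$ exactly.*

## (b) General velocity weakening force

Steady sliding, $v_j\equiv\nu$, trivially gives $\overline F=\Phi(\nu)$. We consider instead any motion in which *some block is at rest at some instant*, and call it a *stopping motion*. This includes all motions started from rest, as in Ref. [4].

If $\Phi$ is strictly decreasing, every motion except steady sliding is a stopping motion. Indeed, suppose that no block ever stops, and replace $f$ by $f-\Phi(\nu)\mathbf 1$ in $H$. The new energy is bounded and has derivative $-\sum_jx_j[\Phi(v_j)-\Phi(\nu)]\ge0$. A convergent function with a uniformly continuous derivative has derivative tending to zero. This gives first $x\to0$ and then $\dot x\to0$. The new energy thus tends to zero. Being nonnegative and nondecreasing, it vanishes identically.

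We now show that the velocities in a stopping motion must fluctuate by an amount that depends neither on $\Phi$ nor on $\nu$.

*A lower bound that persists.* At almost all times after a block has been at rest,

$$Q\equiv|\dot v|^2+x\cdot Kx\ge\lambda\nu^2.\tag{4}$$

This is clear whenever a block is at rest, since then $|x|\ge\nu$. On an interval where all blocks slide, $D=U(\tau+h)-U(\tau)-\nu h\mathbf 1$ satisfies

$$\frac{d}{d\tau}\left(|\dot D|^2+D\cdot KD\right)=-2\sum_j\left[v_j(\tau+h)-v_j(\tau)\right]\left[\Phi(v_j(\tau+h))-\Phi(v_j(\tau))\right]\ge0 .$$

Dividing by $h^2$ and letting $h\to0$ shows that $Q$ is nondecreasing there. Each maximal interval of this kind begins with a block at rest, which proves Eq. (4).

*Accelerations are controlled by velocities.* Fix a time $\tau$ at which $\dot v$ exists. Let $I=[\tau,\tau+\theta]$ with $\theta=4/\sqrt\Lambda$, and let $\mu(\tau)$ be the mean of $|x|$ over $I$. Assume for the moment that $\mu<\nu/2$.

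The force $f_j$ changes on $I$ by at most $\int_I|(Kx)_j|$. Suppose that

$$\beta=|\dot v_j(\tau)|-\int_I|(Kx)_j|>0 .$$

If $\dot v_j(\tau)>0$, the friction can only fall as the block speeds up, so $\dot v_j\ge\beta$ throughout $I$.

If $\dot v_j(\tau)<0$, then $f_j-\Phi(w)\le-\beta$ on $I$ for every $w\le v_j(\tau)$. The block decelerates at least at the rate $\beta$ while it moves, and if it stops it cannot restart within $I$. It cannot stop in the first half of $I$, for that would give $\mu\ge\nu/2$.

In both cases $x_j$ is monotone on the first half of $I$, with slope at least $\beta$ in modulus. Thus $\int_I|x_j|\ge\beta\theta^2/16=\beta/\Lambda$. For every $j$ we have shown that

$$|\dot v_j(\tau)|\le\int_I|(Kx)_j|+\Lambda\int_I|x_j| .$$

Minkowski's inequality gives $|\dot v|\le2\Lambda\theta\mu=8\sqrt\Lambda\,\mu$. With Eq. (4), this implies

$$8\mu+|x|\ge\nu/\sqrt\kappa ,$$

which is also true when $\mu\ge\nu/2$. Since $\mu$ and $|x|$ have the same time average, that average is at least $\nu/(9\sqrt\kappa)$.

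*The size of the fluctuations.* Put $d_j=\sqrt{v_j/\nu}-1$, and let $s$ be the time average of $|d|^2$. From $|x|/\nu\le2|d|+|d|^2$ we get $2\sqrt s+s\ge1/(9\sqrt\kappa)$, and so $\sqrt s\ge1/(19\sqrt\kappa)$. Using $\langle v\rangle=\nu$, we conclude that

$$\left\langle\left(\sqrt{v/\nu}-1\right)^2\right\rangle\ge\frac1{361\kappa N},\qquad\left\langle\sqrt{v/\nu}\right\rangle\le q_K\equiv1-\frac1{722\,\kappa N}.\tag{5}$$

The order $1/N$ cannot be improved in this generality. For uncoupled blocks, one may stick while all the others slide steadily.

*Contraction.* We measure the excess of a law over a constant $c\ge\Phi_\infty$ by

$$M_c(\Phi)=\sup_{v>0}\sqrt v\,\max\{\Phi(v)-c,0\}.$$

It is finite for every $c>\Phi_\infty$. Since $v[\Phi(v)-c]\le M_c\sqrt v$, Eqs. (3) and (5) give

$$\Phi_\infty\le\overline F(\nu)\le c+q_K\,M_c(\Phi)\,\nu^{-1/2}.\tag{6}$$

If $\Phi$ is not constant, choose $c$ strictly between $\Phi_\infty$ and $\Phi(0)$. At a velocity $\nu$ where the supremum $M_c>0$ is attained, Eq. (6) gives $\overline F(\nu)<\Phi(\nu)$.

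To iterate, start from $\Phi_0=\Phi$. Measure $\overline F_n(\nu)$ with the law $\Phi_n$, on any stopping motion for each $\nu$. If $\overline F_n$ is a weakening law, take it as $\Phi_{n+1}$. Since it may be irregular, we allow more generally any weakening law with

$$\Phi_\infty\le\Phi_{n+1}(\nu)\le\sup_{w\ge\nu}\overline F_n(w).\tag{7}$$

The right side of Eq. (6) is nonincreasing in $\nu$, so it also bounds this supremum. Hence $M_c(\Phi_{n+1})\le q_KM_c(\Phi_n)$.

**Result 2.** *On every network, each nonconstant weakening law has a pulling velocity at which $\overline F<\Phi$ for all stopping motions. The Coulomb laws are therefore the only fixed points. Every renormalization sequence satisfies*

$$\Phi_\infty\le\Phi_n(\nu)\le c+q_K^{\,n}M_c(\Phi)\,\nu^{-1/2}\qquad(c\ge\Phi_\infty),$$

*and converges to the Coulomb law $\Phi_\infty$, uniformly for $\nu$ bounded away from zero.*

The network and the units may change from step to step, provided that $\kappa N$ stays bounded.

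## (c) Force on a synchronized chain

For any $N$ and $l$, the BK model has a motion in which all blocks start from rest and move together. We call its macroscopic force $R\Phi$. We shall find a sharp form of Eq. (5) for it, and show that $R$ can be iterated without the freedom allowed in Eq. (7).

*The cycle.* Counting time from the onset of slip, we have the scalar equations

$$\dot v=a=f-\Phi(v),\qquad\dot f=\nu-v,\qquad v(0)=0,\quad f(0)=1.\tag{8}$$

Put $\gamma=-\Phi'\ge0$ and $r^2=a^2+(v-\nu)^2$. During slip $\dot a=\nu-v+\gamma a$, so $0\le\dot r\le\gamma|a|$.

At first $f>1$ and $a>0$. Since $r\ge\nu$, the acceleration cannot vanish for $0<v<2\nu$. It must vanish eventually, since otherwise $f\to-\infty$. This happens at some $v_m\ge2\nu$. Because $\dot a<0$ at any such zero, $a$ then stays negative, and $v$ returns to zero at a finite time $T$. The blocks wait a time $[1-f(T)]/\nu$ and the cycle repeats. We call its period $P$ and its slip $S=\nu P$.

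Let $a_+(v)$ and $a_-(v)$ be $|a|$ on the rising and falling branches. We have $r(0)\le\nu+1$, and $r$ grows by at most 1 on each branch. Therefore

$$v(2\nu-v)\le a_\pm^2\le(\nu+3)^2-(v-\nu)^2 .\tag{9}$$

Eq. (3) becomes

$$R\Phi(\nu)=\frac1S\int_0^{v_m}\Phi(v)\left(\frac1{a_+}+\frac1{a_-}\right)v\,dv=E\,\Phi(\nu X_\nu).\tag{10}$$

Here the random variable $X_\nu$ is $v/\nu$ sampled uniformly along the slip, and $E$ denotes expectation.

*Comparison with harmonic motion.* Over one period,

$$\oint\dot v^2d\tau=\oint f\,dv=-\oint(v-\nu)\,df=\oint(v-\nu)^2d\tau .$$

Wirtinger's inequality, a standard tool for bounding periods [9], says that the first integral is at least $(2\pi/P)^2$ times the last. Thus $P\ge2\pi$.

It follows that, for every continuous concave function $h$ on $[0,\infty)$,

$$\langle h(v/\nu)\rangle\le\frac1{2\pi}\int_0^{2\pi}h(1-\cos\vartheta)\,d\vartheta .\tag{11}$$

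Indeed, affine functions give equality, so we may assume $h(0)=h(2)=0$. Then $h\ge0$ on $[0,2]$ and $h\le0$ beyond. By Eq. (9), the left side is at most $(2/P)\int_0^2h(y)[y(2-y)]^{-1/2}dy$. Setting $y=1-\cos\vartheta$ and using $P\ge2\pi$ gives Eq. (11).

The harmonic distribution is attained as $\nu\to\infty$. By Eq. (9), the time spent with $0<v<2\nu$ is at most $2\pi$. During the rest of the cycle $f=O(\sqrt\nu)$ and $|\dot f|\ge\nu$, so the two remaining phases last $O(\nu^{-1/2})$. Hence $P\to2\pi$.

Let $X$ have the density

$$\frac1\pi\sqrt{\frac y{2-y}},\qquad0<y<2 .\tag{12}$$

Eqs. (9) and (10) show that the density of $X_\nu$ on $(0,2)$ never exceeds that of $X$. It converges to it uniformly on compact subsets, and uniformly in $\Phi$. Moreover $X_\nu\le2+3/\nu$, and the probability of $X_\nu\ge2$ tends to zero uniformly in $\Phi$.

*The cycle is unique and $R\Phi$ is locally Lipschitz.* Take $\nu\le\tilde\nu$ near a fixed value $2w$, and mark quantities at $\tilde\nu$ by a tilde. We divide the slip into three parts.

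While $v$ rises to $w$, the function $g=f-1>0$ obeys

$$\frac{dg}{dv}=\frac{\nu-v}{g+1-\Phi(v)},\qquad g(0)=0 .$$

The right side decreases with $g$. Comparison gives uniqueness and $g\le\tilde g\le\chi g$, where $\chi=(\tilde\nu-w)/(\nu-w)$. So $a_+\le\tilde a_+\le\chi a_+$ on this part.

Until $v$ returns to $w$, the vector field is Lipschitz, and the return is transversal. This part is therefore unique and Lipschitz in $\nu$.

On the last part,

$$-\frac{d(a_-^2)}{dv}=2(v-\nu)+2\gamma a_- .$$

Put $\Delta=\Phi(0)-\Phi(w)$. On the first part $a_+\ge\Phi(0)-\Phi(v)$, so $r^2$ has gained at least $2\int_0^w\gamma a_+dv\ge\Delta^2$. Hence $a_-\ge\Delta$ and $\int_0^w(\gamma/a_-)\,dv\le1$, and likewise at $\tilde\nu$. Gronwall's inequality gives $|\tilde a_-^2-a_-^2|\le C(\tilde\nu-\nu)$. By Eq. (9), $1/a_-$ then changes by $O((\tilde\nu-\nu)v^{-3/2})$, which is integrable against $v\,dv$.

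Both $S$ and the integral in Eq. (10) are thus locally Lipschitz in $\nu$.

*The law $R\Phi$ is nonincreasing.* Suppose first that $\Phi$ is smooth and $\Phi(0)<1$. By Eq. (10), it suffices to show that the fraction of the slip made below any velocity $w$ does not increase with $\nu$. We may assume $w<v_m$.

Let $\tilde\nu>\nu$. From $d(a_+^2)/dv=2(\nu-v)+2\gamma a_+$ we get $\tilde a_+>a_+$ on $(0,v_m]$, and $\tilde v_m>v_m$. The growth of $r^2$ gives

$$a_-^2(w)=a_+^2(w)+2\int_w^{v_m}\gamma\,(a_++a_-)\,dv .\tag{13}$$

We have $\tilde a_->a_-$ near $v_m$. At a largest positive point of equality, Eq. (13) would give strict inequality, so there is no such point. Thus the slip made below $w$ decreases with $\nu$.

It remains to show that the total slip $S$ increases. Along the slip, consider the linear equation

$$\ddot y-\gamma(v(\tau))\,\dot y+y=0 .\tag{14}$$

Let $G(\tau,s)$ be its solution with $y(s)=0$ and $\dot y(s)=1$. The derivative $\partial U/\partial\nu$ solves Eq. (14) with right side $\tau$ and zero initial data. Since $v(T)=0$ and $a(T)\ne0$,

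$$\frac{dS}{d\nu}=\int_0^Ts\,G(T,s)\,ds .\tag{15}$$

The function $u=1-v/\nu$ solves Eq. (14). It equals 1 at $0$ and at $T$, is smaller in between, and has exactly two zeros. Also, $y^2+\dot y^2$ is nondecreasing for every solution. The real eigenvalues of the matrix propagating $(y,\dot y)$ forward therefore have modulus at least 1.

Suppose $G(\tau,0)=0$ for some $0<\tau<T$. The propagator from $0$ to $\tau$ is then triangular, and $u(\tau)$ is one of its eigenvalues. Hence $u(\tau)\le-1$, and $\tau$ lies between the zeros of $u$. By Sturm's separation theorem, the zeros of independent solutions alternate. So $G(\cdot,0)$ has at most one zero in $(0,T)$.

Now let $y$ be the solution with $y(T)=0$ and $\dot y(T)=1$. It has a zero between those of $u$. It has no other in $(0,T)$, since two zeros together with $T$ would force two zeros of $G(\cdot,0)$ there. Wronskians keep their sign, so $G(T,s)$ has the sign of $-y(s)$. Thus $G(T,s)$ changes sign exactly once, from negative to positive, at some $s_*>0$.

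The solution with right side 1 and zero initial data is $1-u+\dot u(0)G(\cdot,0)$. Evaluating it at $T$, and using $\dot u(0)<0$, gives

$$\int_0^TG(T,s)\,ds=\dot u(0)\,G(T,0)\ge0 .$$

Writing $s=(s-s_*)+s_*$ in Eq. (15), we conclude that $dS/d\nu>0$.

A general weakening law is a uniform limit of smooth ones with $\Phi(0)<1$. By compactness and uniqueness, the corresponding solutions of Eq. (8) converge on compact subsets of $[0,T)$. By Eq. (9), the slip made with $v<\delta$ is uniformly $O(\delta^{3/2})$. So $R\Phi$ is a pointwise limit of nonincreasing functions. We extend it to $\nu=0$ by continuity.

**Result 3.** *The map $R$ sends weakening laws to weakening laws and preserves $\Phi_\infty$. For every law and every $\nu$, the velocity fluctuates at least as much as in harmonic motion, in the sense of Eq. (11).*

## (d) Iterated force

We iterate $R$, keeping the static threshold at 1. Write $\Psi=\Phi-\Phi_\infty$ and $\Psi_n=R^n\Phi-\Phi_\infty$. Assume that $\Phi$ is not constant and has a tail exponent

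$$p=\lim_{v\to\infty}\frac{-\ln\Psi(v)}{\ln v}\in[0,\infty],$$

with $p=\infty$ if $\Psi$ vanishes at high velocity. For $s<3/2$ define

$$q(s)=E\,X^{-s}=\frac1{2\pi}\int_0^{2\pi}(1-\cos\vartheta)^{1-s}d\vartheta=\frac{2^{1-s}\,\Gamma(3/2-s)}{\sqrt\pi\;\Gamma(2-s)} .\tag{16}$$

The function $\ln q$ is strictly convex and $q(0)=q(1)=1$. Its minimum lies at $p_*\approx0.600$, where $q(p_*)\approx0.897$. Put $\sigma=\min(p,p_*)$.

*Upper bound.* If $\Psi\le Cv^{-s}$ with $0\le s<1$, Eqs. (3) and (11) give by induction

$$\Psi_n(\nu)\le C\,q(s)^n\,\nu^{-s}.\tag{17}$$

Such a constant $C$ exists for $s=0$ and for $0<s<p$. Hence $\limsup\Psi_n^{1/n}\le q(\sigma)$. For $s=1/2$, Eq. (17) replaces $q_K$ by $2\sqrt2/\pi$, independently of $N$.

*Lower bound.* Let $X_1,X_2,\dots$ be independent copies of $X$. Put $A=-q'(\sigma)/q(\sigma)\ge0$, and let $\pi_m$ be the probability that $X_1\cdots X_m\le e^{Am}$. Cramér's theorem [10], applied to the variables $\ln X_i$, states that

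$$\lim_{m\to\infty}\pi_m^{1/m}=\inf_{s\ge0}q(s)e^{sA}=q(\sigma)e^{\sigma A}.\tag{18}$$

Fix $m$ and a small $\eta>0$. For large $\nu$, whatever the law, the density of $X_\nu$ on $[\eta,2-\eta]$ is at least $1-\eta$ times that of $X$. Apply Eq. (10) $m$ times, keeping only this range, and use that $\Psi_n$ is nonincreasing. If $\eta$ is small enough, we obtain

$$\Psi_{n+m}(\nu)\ge\tfrac12\pi_m\,\Psi_n(\nu e^{Am})$$

for all $n$ and all $\nu$ above a threshold depending on $m$ but not on $n$. Since $A\ge0$, this can be repeated:

$$\Psi_{km+j}(\nu)\ge(\pi_m/2)^k\,\Psi_j(\nu e^{Akm}),\qquad1\le j\le m .$$

Each $\Psi_j$ is positive everywhere, because every cycle passes through arbitrarily small velocities. If $p\ge p_*$, then $A=0$ and the last factor is a positive constant. If $p<p_*$, we use that $X_\nu\le2$ with probability at least $1/2$ for large $\nu$. This gives $\Psi_j(v)\ge2^{-j}\Psi(2^jv)=v^{-p+o(1)}$ for large $v$. In both cases

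$$\liminf_{n\to\infty}\Psi_n(\nu)^{1/n}\ge(\pi_m/2)^{1/m}e^{-\sigma A}.$$

Monotonicity extends this bound to every $\nu>0$. By Eq. (18), its right side tends to $q(\sigma)$ as $m\to\infty$.

**Result 4.** *For every nonconstant weakening law with tail exponent $p$, and every $\nu>0$,*

$$\lim_{n\to\infty}\left[R^n\Phi(\nu)-\Phi_\infty\right]^{1/n}=q\big(\min(p,p_*)\big).$$

*All laws with $p\ge p_*$ approach the Coulomb law at the same rate, $q(p_*)\approx0.897$.*

The three laws considered next have $p=\infty$, 1 and 2. They all belong to this universality class.

## (e) Dieterich-Scholz friction force

This law is $\Phi=1-b\ln(v/\nu_c)$, cut off at the values 1 and 0. In Ref. [4] the BK model was found to reproduce its logarithmic part after a rigid shift. For the synchronized chain we can compute the shift.

The series $\ln(1-\cos\vartheta)=-\ln2-2\sum_{k\ge1}k^{-1}\cos k\vartheta$ gives $E\ln X=1-\ln2$. Consider a wide logarithmic range, in which $\nu\to\infty$ and $\nu/\nu_c\to\infty$ while $2\nu+3\le\nu_ce^{1/b}$. Eq. (10) and dominated convergence give

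$$R\Phi(\nu)=\Phi(e\nu/2)+b\cdot o(1).\tag{19}$$

The velocity is rescaled by the factor $e/2$, whatever the values of $b$ and $\nu_c$.

Such a relation can never be exact at all velocities. Suppose that some nonconstant weakening law satisfies $R\Phi(\nu)=\Phi(B\nu)$ for all $\nu$.

Choose $w$ with $\Phi(w)<\Phi(0)$, and $V\ge\max(w,\,2w/B+3)$. For small $\varepsilon>0$, the function $\Phi(v)+\varepsilon\ln v$ attains its maximum over $(0,V]$ at a point $B\nu<w$. At this $\nu$ we have $\nu X_\nu\le V$, so

$$\Phi(\nu X_\nu)+\varepsilon\ln X_\nu\le\Phi(B\nu)+\varepsilon\ln B ,$$

with strict inequality for small $X_\nu$. Averaging gives $E\ln X_\nu<\ln B$. Eq. (11) with $h=-y\ln y$ gives $E\ln X_\nu\ge1-\ln2$. Thus $B>e/2$.

On the other hand, $\Psi(B\nu)=\Psi_1(\nu)$ is positive everywhere and tends to zero. The minimum of $\Psi(v)+\varepsilon\ln(1+v)$ is therefore attained at a point $B\nu$ that tends to infinity as $\varepsilon\to0$. Averaging as before gives $\ln(1+B\nu)\le E\ln(1+\nu X_\nu)$. Subtracting $\ln\nu$ and passing to the limit gives $\ln B\le E\ln X$. Thus $B\le e/2$, a contradiction.

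**Result 5.** *No nonconstant weakening law is reproduced by $R$, even up to a rescaling of velocity. The logarithmic law is reproduced asymptotically between its cutoffs, with the scale factor $e/2$.*

## (f) Carlson-Langer friction force

For $\Phi=(1+v/\nu_c)^{-1}$ [3], the function $v\Phi(v)$ lies below its tangent at $\nu$ by

$$\frac{\nu_c^2\,(v-\nu)^2}{(\nu+\nu_c)^2(v+\nu_c)}\ge\frac{\nu_c\min(\nu,\nu_c)}{(\nu+\nu_c)^2}\left(\sqrt v-\sqrt\nu\right)^2 .$$

Eqs. (3) and (5) then give, for every network and every motion other than steady sliding,

$$\Phi(\nu)-\overline F(\nu)\ge\frac{\nu_c\min(\nu,\nu_c)}{361\,\kappa N\,(\nu+\nu_c)^2}>0 .\tag{20}$$

The two forces are thus never equal. This includes the value $\nu_c=1$, where Ref. [4] found close agreement after a rigid shift.

For the synchronized chain they do agree asymptotically. If $\Psi\sim Cv^{-p}$ with $0<p<3/2$, Eq. (10) and dominated convergence, using the density (12), give

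$$\Psi_1(\nu)/\Psi(\nu)\to q(p)\qquad(\nu\to\infty).\tag{21}$$

In this range $q(p)=1$ only for $p=1$. So the Carlson-Langer tail is the only one that keeps both its exponent and its amplitude. This is consistent with the agreement at high pulling velocities reported in Ref. [4].

## (g) Schmittbuhl-Vilotte-Roux force

The last law of Ref. [4] is $\Phi=\min\{1,(v/\nu_c)^{-2}\}$. Its exponent lies beyond the range of Eq. (21), because the force is now dominated by the short intervals in which the blocks are nearly at rest.

Consider any nonconstant weakening law with $\int_0^\infty\sqrt v\,\Psi\,dv<\infty$. Put $W=r(T)^2-\nu^2=a_-^2(0)$, so that $a_\pm^2\le W+2\nu v$. Eq. (13), which does not require smoothness, gives

$$W\le1+4\sqrt W+4\sqrt{2\nu}\int_0^\infty\gamma\sqrt v\,dv .$$

The integral equals $\frac12\int_0^\infty\Psi v^{-1/2}dv$ and is finite. Hence $W=O(\sqrt\nu)$, and with Eq. (9) we get $a_\pm/\sqrt{2\nu v}\to1$ at each fixed $v>0$.

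In Eq. (10), velocities above $\nu$ contribute at most $\Psi(\nu)=o(\nu^{-3/2})$ to $\Psi_1$. Below $\nu$ we have $a_\pm\ge\sqrt{\nu v}$, and dominated convergence yields

$$\Psi_1(\nu)\sim\frac{\nu^{-3/2}}{\pi\sqrt2}\int_0^\infty\sqrt v\,\Psi(v)\,dv .\tag{22}$$

For the present law,

$$R\Phi(\nu)\sim\frac{4\sqrt2}{3\pi}\left(\frac{\nu_c}{\nu}\right)^{3/2}.$$

Ref. [4] observed for the BK model a power law with an exponent different from 2. For the synchronized chain the new exponent is exactly $3/2$, and every steeper tail is sent to this value in one step.

&nbsp;

In conclusion, the Coulomb law is exactly invariant on every finite spring-block network, it is the only invariant weakening law, and it attracts all the others. Only the high velocity limit $\Phi_\infty$ of the mesoscopic force survives repeated averaging. For the synchronized chain the rate of attraction is known exactly, and it is the same for all laws that approach their limit faster than about $v^{-0.6}$.

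Some questions remain open. Results 1 and 2 and Eq. (20) cover chaotic motions, but the contraction bound weakens as the network grows, and a nonmonotone macroscopic curve must be replaced as in Eq. (7) before the next step. The sharp constants concern the synchronized motion, whose stability in a long chain we do not claim. It would be useful to know whether typical chaotic motions contract at a rate independent of $N$, and whether the results extend to backward slip and to friction with a state variable.
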